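\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dlog}{\operatorname{dlog}}

\title[Canonical and bicanonical maps]{The canonical and bicanonical maps of $p$-adically uniformized ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact quotients of Drinfeld's symmetric space of any dimension $n\ge2$. If the residue field has at least three elements, the bicanonical map is an embedding. Over a $p$-adic field whose residue field has at least nine elements, already the canonical map is birational, provided that the lattice preserves types and has more than $n+1$ orbits of vertices.
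\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\pi$ and residue field $k=\mathbb F_q$. Drinfeld's symmetric space $\Omega$, also called the $p$-adic unit ball, is the complement in $\PP^n$ of all $F$-rational hyperplanes. For a discrete, cocompact, torsion free subgroup $\Gamma\subset\PGL_{n+1}(F)$, the quotient
$$X=X_\Gamma=\Gamma\backslash\Omega$$
is a smooth projective variety with ample canonical class. It has a natural semistable model $\cX$ over $\cO$ (\cite{Mus}, \cite{Ku}).

Mumford \cite{Mum} found the first fake projective plane among these varieties. In every dimension they include complex ball quotients: by Rapoport--Zink \cite{RZ} and Varshavsky \cite{Va}, the components of suitable unitary Shimura varieties attached to division algebras are of the form $X_\Gamma$.

Uniformization gives no equations, so one wants to know which pluricanonical maps recover the variety. For complex ball quotient surfaces, Reider's theorem \cite{Re} reduces the very ampleness of $2K_X$ to the absence of certain curves of small degree. Catanese and Keum \cite{CK} used this to embed seven pairs of fake projective planes bicanonically. Fakhruddin \cite{Fa} proved related vanishing theorems for the $2$-adic planes by specializing to the closed fibre of $\cX$.

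In higher dimension, the general results on adjoint systems (see \cite{Han}, \cite{OAI} for Fujita's freeness conjecture) concern multiples of $K_X$ that grow with $n$. The bundle $2K_X$ is known to be very ample when the injectivity radius is large \cite{HT}, and $K_X$ is very ample sufficiently far up a tower of coverings \cite{Ye}. See \cite{WW} for a criterion using Poincar\'e series. On the $p$-adic side, Langer \cite{La} showed that the log canonical bundle of a single normalized component of the closed fibre is very ample.

Here we prove two theorems that hold in all dimensions $n\ge 2$ and involve no injectivity radius. The vertices of the Bruhat--Tits building of $\PGL_{n+1}(F)$ have $n+1$ types. We call $\Gamma$ \emph{type preserving} if it preserves each type, as every lattice in $\mathrm{SL}_{n+1}(F)$ does. In that case $\Gamma$ has the same number $N(\Gamma)$ of orbits on the vertices of each type.

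\begin{theorem}\label{can}
Assume that $F$ has characteristic $0$, that $n\ge2$ and that $q\ge9$. If $\Gamma$ is type preserving and $N(\Gamma)\ge2$, then the canonical map of $X_\Gamma$ is birational onto its image.
\end{theorem}

The second theorem holds in any characteristic and allows arbitrary $\Gamma$.

\begin{theorem}\label{bican}
Let $n\ge2$ and $m\ge2$. If $q=m=2$, assume that $\Gamma$ is type preserving. Then $\omega_{\cX/\cO}^{\otimes m}$ is very ample over $\cO$.

In particular the tricanonical map of $X_\Gamma$ is always an embedding, and so is the bicanonical map whenever $q\ge3$.
\end{theorem}

\begin{remark}
(1) The conditions on $\Gamma$ in Theorem \ref{can} hold for every proper subgroup of finite index in a torsion free cocompact lattice of $\mathrm{SL}_{n+1}(F)$.

(2) Birationality and very ampleness do not depend on the ground field. So both theorems apply to the complex ball quotients of the form $X_\Gamma$.

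(3) We do not settle the bicanonical question for arbitrary complex ball quotients. The $2$-adic fake projective planes also fall in the case $q=m=2$ left out of Theorem \ref{bican}. See Section 6.
\end{remark}

Theorem \ref{can} is proved in Section 3. A dimension count shows that canonical forms generate the function field of most components of the closed fibre. If the canonical map were not birational, a trace argument would force each of these components to have the same image as another one. The expansion of the building excludes this.

In Sections 4 and 5 we prove Theorem \ref{bican}, using Poincar\'e series of forms whose reduction is supported on a single simplex.

\section{Preliminaries}

Let $V$ be the space of linear forms on $\PP^n_F$ and $\cB$ the building. Its vertices are the homothety classes of $\cO$-lattices in $V$. A simplex $\sigma$ with $r=|\sigma|$ vertices is a chain of lattices
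$$\cdots\supsetneq\Lambda_0\supsetneq\Lambda_1\supsetneq\cdots,\qquad \Lambda_{i+r}=\pi\Lambda_i .$$
We use the following terms.
\begin{itemize}
\item The \emph{blocks} of $\sigma$ are the spaces $V_i=\Lambda_i/\Lambda_{i+1}$, $0\le i<r$. Their dimensions $d_i$ add up to $n+1$.
\item A vector of $\Lambda_i\setminus\Lambda_{i+1}$ has \emph{level} $i$.
\item A basis of $V$ is \emph{adapted} to $\sigma$ if it is a union of lifts of bases of the blocks.
\item A \emph{facet} of $\sigma$ is obtained by deleting one vertex. A \emph{chamber} is a simplex with $n+1$ vertices.
\end{itemize}
The vertices $w\notin\sigma$ such that $\sigma\cup w$ is a simplex correspond to the proper nonzero subspaces of the blocks.

For a basis $z_0,\dots,z_n$ of $V$ put
$$\Theta=\sum_i(-1)^iz_i\,dz_0\wedge\cdots\wedge\widehat{dz_i}\wedge\cdots\wedge dz_n .$$
Let $\Omega(V_i)$ be the complement of the $k$-rational hyperplanes in the projective space whose linear forms are $V_i$.

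\begin{theorem}[\cite{Mus}, \cite{Ku}; see also \cite{It}, \cite{La}]\label{model}
The space $\Omega$ has a $\PGL_{n+1}(F)$-equivariant strictly semistable formal model $\widehat\Omega$, with dual complex $\cB$, having the following properties.
\begin{enumerate}
\item The component $Y_v$ attached to a vertex $v$ is the successive blow up of $\PP^n_k$ along all rational linear subspaces. The open stratum attached to $\sigma$ is $U_\sigma=\prod_i\Omega(V_i)$.
\item Choose $y_i$ of level $i$ with $y_{i+r}=\pi y_i$. For $v=[\Lambda_i]$ put $t_v=y_i/y_{i-1}$, so that $\prod_{v\in\sigma}t_v=\pi$. Let $R_\sigma$ be the $\pi$-adic completion of the $\cO$-algebra generated by the $t_v$ and all quotients of two vectors of equal level. Then $\operatorname{Spf}R_\sigma$ is an open neighbourhood of $U_\sigma$, on which $Y_v$ has equation $t_v=0$. On it the relative dualizing sheaf $\omega$ is generated by $\theta=\Theta/(z_0\cdots z_n)$, for any adapted basis.
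\item The quotient $\Gamma\backslash\widehat\Omega$ is the completion of a projective semistable $\cO$-scheme $\cX$ with generic fibre $X$, and the quotient map is \'etale.
\end{enumerate}
\end{theorem}

Since $\Gamma$ is discrete and torsion free, it acts freely on the set of simplices. So the closed fibre $X_0$ of $\cX$ is the disjoint union of the $U_\sigma$, with $\sigma$ running over representatives of the $\Gamma$-orbits. Simplices in the same orbit will be called \emph{equivalent}.

Put $Q=q^{n(n+1)/2}$. Let $S_v=H^0(Y_v,\omega|_{Y_v})$ be the space of $n$-forms on $Y_v$ with logarithmic poles along the boundary. Each chamber containing $v$ gives a point of $Y_v$. Part (1) of the next lemma is well known (cf.\ \cite{GK}).

\begin{lemma}\label{St}
\begin{enumerate}
\item $\dim S_v=Q$, and an element of $S_v$ is determined by its values at the chambers containing $v$.
\item If $S'\subset S_v$ is a subspace with $\dim S'>\frac12(1+\frac1q)Q$, then the quotients of elements of $S'$ generate the field $k(Y_v)$.
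\item Let $\mathcal C$ consist of a proportion $\beta$ of the chambers containing $v$. The elements of $S_v$ vanishing at all chambers outside $\mathcal C$ form a space of dimension at most $\beta Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closed strata are smooth and rational, so those of positive dimension carry no regular form of top degree. By induction on the dimension, a section vanishing at all chambers vanishes on all strata. By the residue theorem on the one-dimensional strata, the residues at the chambers form a top cycle of the Tits building of $\GL_{n+1}(k)$. Hence $\dim S_v\le Q$ by the Solomon--Tits theorem. On the other hand, the $Q$ logarithmic forms
\begin{equation}\label{basis}
\Theta/(z_0\ell_1\cdots\ell_n),\qquad \ell_i\in z_i+kz_0+\dots+kz_{i-1},
\end{equation}
are linearly independent, by partial fractions in $z_n,z_{n-1},\dots,z_1$.

(2) Otherwise, in suitable coordinates, $f=z_0/z_1$ is not a quotient of elements of $S'$. Then $S'\cap fS'=0$. If $\ell_1\ne z_1$, the product of $f$ with the form \eqref{basis} is again logarithmic. Therefore
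$$2\dim S'\le\dim(S_v+fS_v)\le Q+Q/q,$$
a contradiction.

(3) Choose $Q$ chambers such that the values at them determine an element of $S_v$. The group $\GL_{n+1}(k)$ is transitive on the chambers containing $v$. So some translate of this set has at most $\beta Q$ members in $\mathcal C$.
\end{proof}

The next lemma controls the identifications that occur when $\Gamma$ does not preserve types. Given a simplex $\tau$, call a vertex $w\notin\tau$ \emph{exceptional for} $\tau$ if $\gamma\tau\subset\tau\cup w$ for some $\gamma\in\Gamma\setminus\{1\}$.

\begin{lemma}\label{string}
A simplex with at least two vertices has at most two exceptional vertices, and at most one pair of distinct equivalent facets.
\end{lemma}

\begin{proof}
Let $|\tau|=r\ge2$, and suppose that $\gamma\ne1$ maps $r-1$ vertices of $\tau$ into $\tau$. The orbits of $\gamma$ are infinite, so $\tau$ is a disjoint union of maximal strings $v,\gamma v,\gamma^2v,\dots$. The last vertex of each string is mapped outside $\tau$. Hence there is only one string:
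$$\tau=\{v,\gamma v,\dots,\gamma^{r-1}v\}.$$
If $\gamma'$ has the same property, then $\gamma'$ is a power of $\gamma$, because $\Gamma$ acts freely on vertices. It follows that $\gamma'=\gamma^{\pm1}$.

Thus the only exceptional vertices are $\gamma^rv$ and $\gamma^{-1}v$. The only equivalent facets are those obtained by deleting the two ends of the string.
\end{proof}

\section{Proof of Theorem \ref{can}}

In this section the hypotheses of Theorem \ref{can} are in force, and $N=N(\Gamma)$. Vertices and chambers are those of $\Delta=\Gamma\backslash\cB$. Since $\Gamma$ preserves types, $\cX$ is strictly semistable and the components $Y_v$ embed in $X_0$.

Let $H=H^0(\cX,\omega)$ and $\overline H=H/\pi H\subset H^0(X_0,\omega|_{X_0})$. Let $\overline H_v$ be the image of $\overline H$ in $S_v$. We call $v$ \emph{good} if
$$\dim\overline H_v>\tfrac12\bigl(1+\tfrac1q\bigr)Q,$$
and \emph{bad} otherwise.

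Let $T_v\subset\overline H^*$ be the annihilator of $\ker(\overline H\to\overline H_v)$, so that $\dim T_v=\dim \overline H_v$. By Lemma \ref{St}(1), $T_v$ is spanned by the evaluations at the chambers containing $v$. Every chamber has a vertex of each type. Hence, for each type $i$,
\begin{equation}\label{span}
\overline H^*=\sum_{v\text{ of type }i}T_v .
\end{equation}

\begin{lemma}\label{pg}
$\dim\overline H=p_g(X)>\frac78NQ$.
\end{lemma}

\begin{proof}
Every closed stratum is a product of iterated blow ups of projective spaces, so its structure sheaf has Euler characteristic $1$. Hence $\chi(\cO_X)=\chi(\cO_{X_0})$ is the Euler number of $\Delta$. This equals $N\prod_{j=1}^n(1-q^j)$ by \cite{Se}.

By Schneider and Stuhler \cite{SS}, $X$ has the Betti numbers of $\PP^n$ in all degrees other than $n$. So $H^i(X,\cO_X)=0$ for $0<i<n$, and
$$p_g(X)\ge N\prod_{j=1}^n(q^j-1)-1 .$$
Since $Q\ge q^{n+1}$, we get
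$$\frac{p_g(X)}{NQ}\ge1-\sum_{j=1}^{n+1}q^{-j}>1-\frac1{q-1}\ge\frac78 .\qedhere$$
\end{proof}

The following is an instance of Garland's method \cite{Ga}, in the form used by Oppenheim \cite{Op}.

\begin{lemma}\label{gap}
Let $v$ and $w$ be vertices of different types. At most $3/4$ of the chambers containing $w$ contain $v$.
\end{lemma}

\begin{proof}
First consider a uniformly random complete flag in $k^d$, and write $[a]=(q^a-1)/(q-1)$. The incidence matrix between subspaces of dimensions $a$ and $a+1$ has nonzero squared singular values $q^j[a+1-j][d-a-j]$. The value for $j=0$ is simple and belongs to the constants \cite{De}. The members of the flag form a Markov chain. So functions of two different members have correlation at most $\kappa=q^{-1/2}\le1/3$.

Now choose a chamber of $\Delta$ uniformly at random. Let $\lambda$ be the largest correlation between a function of its vertex of type $i$ and a function of its vertex of type $j$, over all $i\ne j$. We have $\lambda<1$. Indeed, a function of both kinds takes equal values on adjacent chambers, so it is constant.

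Let $f$ and $g$, of mean $0$ and norm $1$, attain $\lambda$. Since $n\ge2$ there is a third type. Let $P$ be the conditional expectation with respect to the vertex of that type. Then $a=\|Pf\|$ and $b=\|Pg\|$ are at most $\lambda$. The chambers containing a given vertex are the complete flags in $k^{n+1}$, so the first paragraph gives
$$\lambda\le ab+\kappa\sqrt{(1-a^2)(1-b^2)}\le ab+\kappa(1-ab)\le\lambda^2+\kappa(1-\lambda^2).$$
Therefore $\lambda\le\kappa(1+\lambda)$, and $\lambda\le1/2$.

Apply this to the indicator functions of $v$ and $w$, which have mean $1/N$. The proportion in question is at most $1/N+\lambda(1-1/N)\le3/4$.
\end{proof}

Let $\cK=F(X)$, and let $E\subset\cK$ be the subfield generated over $F$ by the quotients of canonical forms. We must show that $E=\cK$.

We identify a vertex $v$ with the valuation of $\cK$ defined by $Y_v$. Two vertices are \emph{conjugate} if they have the same restriction to $E$. A good vertex is \emph{paired} if it is conjugate to another good vertex, and \emph{single} otherwise.

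\begin{proposition}\label{count}
There are more single vertices than bad vertices.
\end{proposition}

\begin{proof}
If $v$ is good, a form $\eta\in H$ vanishes on $Y_v$ exactly when $v(\eta/\eta')>0$ for some nonzero $\eta'\in H$. Hence conjugate good vertices $v,w$ have $T_v=T_w$.

Fix a type $i$ and order its $N$ vertices at random. Let $c_v$ be the expected dimension of the image of $T_v$ modulo the sum of the earlier $T_{v'}$. By \eqref{span}, $\sum_vc_v=p_g(X)$. We always have $c_v\le Q$, and $c_v\le\frac34Q$ if $v$ is bad.

We claim that $c_v\le\frac78Q$ if $v$ is paired, say with $w$. If $w$ has type $i$, it precedes $v$ with probability $1/2$, so $c_v\le Q/2$.

Suppose that $w$ has another type, and consider the chambers containing $w$ but not $v$. By Lemmas \ref{gap} and \ref{St}(3), the evaluations at these chambers span a subspace of $T_w=T_v$ of codimension at most $\frac34Q$. Choose a basis of this subspace consisting of such evaluations. Each basis vector lies in $T_{v'}$ for some $v'\ne v$ of type $i$, and $v'$ precedes $v$ with probability $1/2$. Thus
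$$c_v\le\dim T_v-\tfrac12\bigl(\dim T_v-\tfrac34Q\bigr)\le\tfrac78Q,$$
as claimed.

Suppose that type $i$ has $b$ bad and $p$ paired vertices. Lemma \ref{pg} gives
$$\tfrac78N<N-\tfrac14b-\tfrac18p,$$
that is, $N-b-p>b$. Now sum over the types.
\end{proof}

In particular good vertices exist. If $v$ is good, then by Lemma \ref{St}(2) its restriction $u$ to $E$ has uniformizer $\pi$ and residue field $k(Y_v)$. So $\cK/E$ is finite, and the completions satisfy
\begin{equation}\label{compl}
\widehat E_u=\widehat{\cK}_v .
\end{equation}
It remains to locate the other extensions of $u$ to $\cK$. A priori they could be centred in the base locus of $\overline H$.

All these valuations are divisorial: their valuation rings are essentially of finite type over $\cO$, because their residue fields have transcendence degree $n$. For such a valuation $w$, the $F$-derivations of $\cK$ are continuous. So $d$ extends to $\widehat{\cK}_w\otimes_{\cK}\Omega^\bullet_{\cK/F}$. Let $\cH_w$ be the quotient of the degree $n$ part by the closure of the exact forms. Let $\rho(w)$ be the dimension over $F$ of the image of $H^0(X,K_X)$ in $\cH_w$.

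The next lemma adapts to valuations the description of the local de Rham cohomology of $\Omega$ in \cite{dS}.

\begin{lemma}\label{residue}
\begin{enumerate}
\item For a vertex $v$ we have $\rho(v)\ge\dim\overline H_v$.
\item If a divisorial valuation $w$ is centred on $X_0$ and is not a vertex, then $\rho(w)\le Q/q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a chamber containing $v$, the completed local ring of $\cX$ is
$$\cO[[t_0,\dots,t_n]]/(t_0\cdots t_n-\pi),$$
with $Y_v=\{t_0=0\}$. Substituting $t_0=\pi/(t_1\cdots t_n)$ maps it to the $\pi$-adic completion $R$ of $\cO((t_1))\cdots((t_n))$. The ring $R$ is a complete discrete valuation ring, and we obtain an embedding $\widehat{\cK}_v\subset R[1/\pi]$.

Send a form $g\dlog t_1\wedge\dots\wedge\dlog t_n$ to the constant term of $g$. This functional is continuous and kills exact forms, so it is defined on $\cH_v$. On $H$ it takes values in $\cO$, and modulo $\pi$ it is the evaluation at the chamber. By Lemma \ref{St}(1), the reductions of these functionals span a space of dimension $\dim\overline H_v$. This proves (1).

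(2) Let the centre $x$ of $w$ lie in $U_\sigma$.

Suppose first that $\sigma$ is a vertex. Then $x$ is a non-generic point of the closed fibre, and $\cX$ is smooth over $\cO$ at $x$. Since $k$ is perfect, there are \'etale coordinates $x_1,\dots,x_n$ at $x$ with $x_1(x)=0$. Put $\partial=\partial/\partial x_1$. The operators $\partial^j/j!$ preserve the local ring $\cO_{\cX,x}$. For $g$ in this ring,
$$\partial\Bigl(\sum_{j=0}^{J}(-1)^j\frac{x_1^{j+1}\partial^jg}{(j+1)!}\Bigr)=g+(-1)^Jx_1^{J+1}\frac{\partial^{J+1}g}{(J+1)!}.$$
The right side tends to $g$ in the topology of $w$. Hence $g\,dx_1\wedge\dots\wedge dx_n$ is zero in $\cH_w$, and $\rho(w)=0$.

Suppose now that $r=|\sigma|\ge2$. The ring $R_\sigma$ maps continuously to the valuation ring of $\widehat{\cK}_w$, and each $t_v$ maps into the maximal ideal. By Theorem \ref{model}(2), a canonical form is a limit of rational forms on $\PP^n$ with poles along finitely many $F$-rational hyperplanes. By Brieskorn's theorem \cite{OT} and the algebraic de Rham theorem, each of these is an exact form plus an $F$-linear combination of products of forms $\dlog(\ell/\ell')$. Finite dimensional subspaces of $\cH_w$ are closed. So it suffices to bound the span of these products modulo exact forms.

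The forms $\dlog(\ell/\ell')$ are spanned by $r-1$ of the $\dlog t_v$, together with those for which $\ell$ and $\ell'$ have equal level. If $\ell$ and $\ell'$ have proportional images in a block, then $\ell/\ell'$ is a constant times a principal unit of $\widehat{\cK}_w$. The logarithm of this unit converges, so $\dlog(\ell/\ell')$ is exact. Thus, modulo exact forms, only the images in the blocks matter.

A minimal dependent set in a block lifts to a dependent set in $V$. Therefore the forms belonging to $V_i$ satisfy the Orlik--Solomon relations of the projective arrangement defining $\Omega(V_i)$. That algebra vanishes above degree $d_i-1$, and has dimension $q^{\binom{d_i}2}$ in degree $d_i-1$ \cite{OT}. As $(r-1)+\sum_i(d_i-1)=n$, we obtain
$$\rho(w)\le\prod_iq^{\binom{d_i}2}\le q^{\binom n2}=Q/q^n .\qedhere$$
\end{proof}

\begin{proposition}\label{conj}
If $E\ne\cK$, then every good vertex is conjugate to another vertex.
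\end{proposition}

\begin{proof}
We begin with Beauville's dichotomy \cite{Be}. Let $e=[\cK:E]>1$, and consider the $E$-linear trace
$$\Tr:\Omega^n_{\cK/F}\longrightarrow\Omega^n_{E/F}\subset\Omega^n_{\cK/F}.$$
All canonical forms lie on one $E$-line. So $\Tr\eta=c\eta$ for all of them, with the same $c\in\cK$. The trace of a regular form is regular on a smooth projective model of $E$, so multiplication by $c$ preserves $H^0(X,K_X)$. Hence $c$ is a constant. Since $\Tr\circ\Tr=e\Tr$, we have $c=e$ or $c=0$.

Let $v$ be good and $u=v|_E$. By \eqref{compl}, $u$ has extensions $w\ne v$ to $\cK$. Let $\Tr_w$ be the local trace from $\widehat{\cK}_w$ to $\widehat E_u=\widehat{\cK}_v$. We must show that some such $w$ is a vertex.

\smallskip
\emph{Case $c=e$.} Every canonical form $\eta$ lies in $\Omega^n_{E/F}$. So for any $w\ne v$ over $u$ we have $\Tr_w\eta=[\widehat{\cK}_w:\widehat E_u]\,\eta$. The map $\Tr_w$ is continuous and commutes with $d$, so it induces a map $\cH_w\to\cH_v$. As $F$ has characteristic $0$, Lemma \ref{residue}(1) gives
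$$\rho(w)\ge\rho(v)>Q/2 .$$
By Lemma \ref{residue}(2), $w$ is a vertex.

\smallskip
\emph{Case $c=0$.} Choose $\eta\in H$ that does not vanish on $Y_v$. Then
\begin{equation}\label{trace}
\eta=-\sum_{w\mid u,\ w\ne v}\Tr_w\eta .
\end{equation}
Write $\omega_w$ for the completed dualizing module over $\cO$ of the valuation ring of $w$. By finite duality, $\Tr_w(\omega_w)\subset\omega_u$. Moreover $\omega_u=\omega_v$, since both valuation rings are essentially smooth over $\cO$ and have the same completion.

The pair $(\cX,X_0)$ is log canonical. So a local generator of $\pi^{-1}\omega$ has at most a simple pole with respect to $\omega_w$. If $\eta$ vanishes at the centre of $w$, it follows that $\eta/\pi\in\omega_w$, and hence $\Tr_w\eta\in\pi\omega_v$. By \eqref{trace} this cannot hold for all $w\ne v$.

So $\eta$ is nonzero at the centre of some $w\ne v$. The functions $\eta'/\eta$, for $\eta'\in H$, are regular at this centre. Their residues generate the residue field of $u$, which has transcendence degree $n$. So the centre has dimension $n$, and $w$ is a vertex.
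\end{proof}

Now we prove Theorem \ref{can}. Suppose that $E\ne\cK$. By Proposition \ref{conj}, each single vertex is conjugate to another vertex, which must be bad. Distinct single vertices are not conjugate, so they give distinct bad vertices. This contradicts Proposition \ref{count}. \qed

\section{Proof of Theorem \ref{bican}}

Fix $m\ge2$. A \emph{configuration} in $k^d$ is a list $A$ of $md$ nonzero vectors. The \emph{defect} of a subspace $W$ is
$$\df_A(W)=m\dim W-\#\{\text{members of $A$ in }W\}.$$
As in geometric invariant theory, $A$ is \emph{stable} if every proper nonzero subspace has positive defect. For $d=1$ this condition is empty.

We call $k^d$ \emph{small} if $d=2$ and $(q+1)(m-1)\le2m$. This means that $d=2$ and $(q,m)$ is $(2,2)$, $(3,2)$ or $(2,3)$.

\begin{lemma}\label{config}
Assume that $d\ge2$ and that $k^d$ is not small. Let $W\neq W'$ be proper nonzero subspaces.
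\begin{enumerate}
\item For linearly independent $\ell,\ell'$, there are two stable configurations that differ only by the replacement of $\ell$ with $\ell'$.
\item There is a stable configuration with $\df(W)=1$, and one with $\df(W)\ge2$.
\item There is a stable configuration for which exactly one of $\df(W)$, $\df(W')$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct two stable configurations that differ by replacing one vector with an independent one, the first of which has subspaces of defect $1$ in all dimensions $1,\dots,d-1$. Translating by $\GL_d(k)$ then gives (1) and the first half of (2).

For $d=2$, stability means that each of the $q+1$ lines contains at most $m-1$ members. Choose a stable configuration with a line containing exactly $m-1$. Since $k^2$ is not small, some other line contains fewer, and we may move a vector to it.

Let $d=3$ and $m=2$. Take
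$$e_1,\quad e_2,\quad e_1+e_2,\quad e_3,\quad e_1+e_3,$$
together with either $e_2+e_3$ or $e_1+e_2+e_3$. A plane contains at most three nonzero vectors with coordinates $0$ or $1$. So both lists are stable.

To pass from $d$ to $d+1$, remove $e_d$ from each list and add
$$e_{d+1},\quad e_{d+1}+e_d,\quad e_{d+1}+e_1 .$$
The hyperplane $k^d$ now has defect $1$, and its proper nonzero subspaces keep a positive defect. Any other proper subspace, say of dimension $c+1$, meets $k^d$ in dimension $c$. If $c=0$, it contains at most one member. If $c>0$, it contains at most $2c-1$ members of the old list, and if it contains all three new vectors then it contains the removed vector $e_d$. So it contains at most $2c+1$ members of the new list.

Thus both lists remain stable, and all proper subspaces $\langle e_1,\dots,e_c\rangle$ have defect $1$. For $m>2$, add $m-2$ copies of the standard basis.

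Next, for any configuration, the mean number of members in a subspace of dimension $c$, where $0<c<d$, satisfies
\begin{equation}\label{mean}
md\,\frac{q^c-1}{q^d-1}<mc-1 .
\end{equation}
For $d=2$ this says that $k^2$ is not small. For $d\ge3$ it suffices to show that $d(q^c-1)/(q^d-1)<c-\frac12$. If $c=1$, the left side is at most $3/7$. If $c\ge2$, it is less than $d\,2^{c-d}\le(c+1)/2\le c-\frac12$.

By \eqref{mean}, every stable configuration has a subspace of dimension $c$ and defect at least $2$. This completes (2).

If (3) failed, the set of stable configurations with $\df(W)=1$ would be invariant under the stabilizers of both $W$ and $W'$. These are distinct maximal subgroups, so they generate $\GL_d(k)$. A configuration in this set would then have defect $1$ at every subspace of dimension $\dim W$, contradicting \eqref{mean}.
\end{proof}

For a list $A$ of $m(n+1)$ nonzero vectors of $V$, consider the $m$-canonical form
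$$f_A=\Theta^m\Big/\prod_{\ell\in A}\ell$$
on $\Omega$. For a lattice $M$ put $\nu_M(\ell)=\max\{j:\ell\in\pi^jM\}$, and define $\nu_M$ on $\det V$ in the same way, using $\det M$. By Theorem \ref{model}(2), on the chart of any simplex $\sigma$ we have
\begin{equation}\label{order}
f_A=(\text{unit})\cdot\prod_{v\in\sigma}t_v^{h_A(v)}\,\theta^m,
\end{equation}
where
$$h_A([M])=m\,\nu_M(z_0\wedge\dots\wedge z_n)-\sum_{\ell\in A}\nu_M(\ell).$$

Suppose that $A$ has exactly $md_i$ members of level $i$ for $0\le i<|\sigma|$, and form $\Theta$ with a basis adapted to $\sigma$. Then $A$ induces a configuration $A_i$ in each block $V_i$, and $h_A=0$ on $\sigma$. If the vertex $w$ corresponds to $W\subset V_i$, the formula for $h_A$ gives
\begin{equation}\label{defect}
h_A(w)=\df_{A_i}(W).
\end{equation}
We call such a list a \emph{peak at} $\sigma$ if, for every $i$,
\begin{itemize}
\item[(a)] $A_i$ is stable, and
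\item[(b)] the $\cO$-span of the members of level $i$ contains a vector of level $i+1$.
\end{itemize}

Any choice of stable configurations in the blocks lifts to a peak. Indeed $md_i>d_i$, so some member of $A_i$ is a linear combination of the others. Lift it to the corresponding combination of their lifts, plus a vector of level $i+1$.

The next lemma is a Kempf--Ness type statement for the function $h_A$.

\begin{lemma}\label{peak}
If $A$ is a peak at $\sigma$, then $h_A>0$ at all vertices outside $\sigma$, and $h_A$ tends to infinity on $\cB$.
\end{lemma}

\begin{proof}
Let $M$ be a lattice, $h=h_A([M])$ and $r=|\sigma|$. Some apartment contains both $\sigma$ and $[M]$. So there is an adapted basis $(z_j)$ with
$$\nu_M\Bigl(\sum c_jz_j\Bigr)=\min_j\bigl(\operatorname{ord}_\pi c_j+a_j\bigr),\qquad a_j=\nu_M(z_j).$$
Changing the adapted basis multiplies $\Theta$ by a unit, so we may use this one.

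For $t\in\mathbb Z$, let $V_i^t\subset V_i$ be spanned by the images of the $z_j$ of level $i$ with $a_j\ge t$. For $\ell$ of level $i$, let $a(\ell)$ be the largest $t$ such that $V_i^t$ contains the image of $\ell$. Then $\nu_M(\ell)\le a(\ell)$, and
$$h=\sum_i\sum_{t\in\mathbb Z}\df_{A_i}(V_i^t)+\sum_{\ell\in A}\bigl(a(\ell)-\nu_M(\ell)\bigr).$$
All terms on the right are nonnegative.

Let $\alpha_i$ and $\beta_i$ be the least and the greatest $a_j$ on level $i$, and put $\alpha_r=\alpha_0+1$, $\beta_r=\beta_0+1$. By (a) we have $\beta_i-\alpha_i\le h$. Also $\nu_M(\ell)\ge\alpha_i-h$ for the members $\ell$ of level $i$, so (b) gives $\beta_{i+1}\ge\alpha_i-h$. Thus
$$\alpha_{i+1}\ge\alpha_i-2h\qquad(0\le i<r).$$

These inequalities bound all differences $a_j-a_{j'}$ in terms of $h$ and $n$. So they bound the distance from $[M]$ to $\sigma$.

If $h=0$, then $a_j=\alpha_i$ on level $i$, and $\alpha_0\le\dots\le\alpha_r=\alpha_0+1$. In that case $M$ is homothetic to one of the $\Lambda_i$.
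\end{proof}

By Lemma \ref{peak} and \eqref{order}, the Poincar\'e series
$$P_A=\sum_{\gamma\in\Gamma}\gamma_*f_A$$
of a peak converges $\pi$-adically on every chart. By formal GAGA it is an element of $H^0(\cX,\omega^{\otimes m})$.

As $\cX$ is proper, it suffices to show that these sections embed the geometric closed fibre. From now on we work on that fibre.

Let $x\in U_\sigma(\bar k)$. If $|\sigma|\ge2$, the conormal space of $U_\sigma$ at $x$ has basis $(t_v)_{v\in\sigma}$. A section vanishing on $U_\sigma$ has a \emph{normal derivative} in this space. If $|\sigma|=1$, the stratum is open and there are no normal directions.

For a peak $A$ at a simplex $\tau$, formula \eqref{order} and Lemma \ref{peak} describe the term $\gamma_*f_A$ near $x$.
\begin{itemize}
\item If $\gamma\tau\supset\sigma$, it is nonzero at $x$.
\item If $\gamma\tau\cap\sigma=\sigma\setminus v$, $|\sigma|\ge2$ and $h_A(\gamma^{-1}v)=1$, it vanishes on $U_\sigma$, and its normal derivative is a nonzero multiple of $t_v$.
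\item In all other cases it vanishes to second order along $U_\sigma$.
\end{itemize}

For the rest of this section assume that $(q,m)\ne(2,2)$. Then $(q+1)(m-1)=2m$ for a small block. Such a block has a stable configuration, with $m-1$ members on each line, and every line has defect $1$. Together with Lemma \ref{config}, this shows that there are peaks at every simplex.

Small blocks require one more construction. Let $A$ be a peak at $\tau$, and let $w,w_1$ be vertices given by two distinct lines of a small block of $\tau$. In this block, move one vector from the line $w_1$ to the line $w$. Then $m$ vectors lie on $w$, and the other $m$ span the block.

The resulting configurations lift to a peak $B$ at $\tau\cup w$. Indeed, the two new blocks have dimension $1$. Condition (b) holds for the first of them because the $m$ vectors outside $w$ span the old block. It can be arranged for the remaining blocks as before. We say that $B$ is obtained by \emph{moving a vector from $w_1$ to $w$}.

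\medskip
\emph{Step 1: base points and distinct strata.} If $A$ is a peak at $\sigma$, then $P_A=f_A$ on $U_\sigma$. So $P_A$ has no zero there.

Let $\sigma'$ be inequivalent to $\sigma$, with $|\sigma'|\ge|\sigma|$. No translate of $\sigma$ contains $\sigma'$, so $P_A$ vanishes on $U_{\sigma'}$. Hence there are no base points, and points of distinct strata are separated.

\medskip
\emph{Step 2: each stratum is embedded.} We show that a system of affine coordinates on each factor $\Omega(V_i)$ of $U_\sigma$ consists of quotients of Poincar\'e series without zeros on $U_\sigma$.

If $V_i$ is not small, Lemma \ref{config}(1) gives every function $\ell/\ell'$ on $\Omega(V_i)$ as such a quotient.

If $V_i$ is small, then $|\sigma|\ge2$ because $n\ge2$. The block has at least three lines. By Lemma \ref{string}, one of them gives a vertex $w$ that is not exceptional for $\sigma$. Starting from a peak $A$ at $\sigma$, obtain $B$ by moving a vector to $w$. Only the identity term of $P_B$ survives on $U_\sigma$. Hence $P_B/P_A=f_B/f_A$ there, and this is a coordinate on $\Omega(V_i)$.

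\medskip
\emph{Step 3: normal directions.} Let $|\sigma|\ge2$, $v\in\sigma$ and $\tau=\sigma\setminus v$. There is a peak $A$ at $\tau$ with $h_A(v)=1$, by \eqref{defect}. If no other facet of $\sigma$ is equivalent to $\tau$, the normal derivative of $P_A$ is a nonzero multiple of $t_v$.

By Lemma \ref{string}, this gives all the $t_v$, except possibly for one pair $v,v'$ with
$$\tau=\sigma\setminus v,\qquad\gamma\tau=\sigma\setminus v'.$$
Put $w'=\gamma^{-1}v'$. Then $\gamma^{-1}\sigma=\tau\cup w'$, and $w'\ne v$. For a peak $A$ at $\tau$, the normal derivative of $P_A$ is $at_v+a't_{v'}$, where
$$a\ne0\iff h_A(v)=1,\qquad a'\ne0\iff h_A(w')=1 .$$
Each of the conditions $a\ne0$ and $a'\ne0$ can be achieved. So it suffices to find a section vanishing on $U_\sigma$ whose normal derivative involves exactly one of $t_v$ and $t_{v'}$.

The vertices $v$ and $w'$ correspond to subspaces of blocks of $\tau$. If at least one of these blocks is not small, Lemma \ref{config} gives a suitable peak. Use part (3) if the blocks coincide, and part (2) if they differ.

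Suppose that both blocks are small; they may coincide. Then $|\tau|\ge2$. Both $v$ and $w'$ are exceptional for $\tau$, so by Lemma \ref{string} no other vertex is. Choose a line $w\ne v,w'$ in the block of $v$, and obtain a peak $B$ at $\tau\cup w$ by moving a vector from $v$ to $w$.

The only facet of $\tau\cup w$ equivalent to $\tau$ is $\tau$ itself. In particular $\tau\cup w$ is not equivalent to $\sigma$, so $P_B$ vanishes on $U_\sigma$. For the same reason, only $f_B$ can contribute to the coefficient of $t_v$, and only $\gamma_*f_B$ to that of $t_{v'}$. By \eqref{defect}, applied to $\tau$, we have $h_B(v)=2$ and $h_B(w')=1$. So the normal derivative of $P_B$ involves $t_{v'}$ but not $t_v$.

\medskip
The three steps prove Theorem \ref{bican} for $(q,m)\ne(2,2)$. \qed

\section{Type preserving lattices with $q=2$}

Let $q=m=2$, and let $\Gamma$ be type preserving. The vertices of a simplex have distinct types, and $\Gamma$ acts freely on vertices. Hence
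\begin{equation}\label{disjoint}
\text{distinct translates of a simplex have no common vertex.}
\end{equation}

A block of dimension $2$ now has no stable configuration. A \emph{refinement} $\hat\sigma$ of $\sigma$ is obtained by adding, for each block of dimension $2$, the vertex given by one of its three lines. The blocks of $\hat\sigma$ are not small.

As in Section 4, there are peaks $A$ at $\hat\sigma$ with the following configurations in the blocks of $\sigma$. In a block of dimension $2$, two vectors lie on the chosen line and one on each other line. In the remaining blocks we may take any stable configurations. By \eqref{disjoint}, $P_A=f_A$ on $U_\sigma$. So there are no base points.

Changing the chosen line in one block of dimension $2$ multiplies $f_A|_{U_\sigma}$ by a coordinate on that factor. Lemma \ref{config}(1) handles the other blocks. So each stratum is embedded.

For the normal directions, let $|\sigma|\ge 2$ and $\tau=\sigma\setminus v$. Choose a refinement $\hat\tau$ not containing $v$, and a peak $A$ at $\hat\tau$ as above with $h_A(v)=1$. We claim that no nontrivial translate of $\hat\tau$ contains a facet of $\sigma$.
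\begin{itemize}
\item If $|\sigma|\ge3$, every facet meets $\tau$, so \eqref{disjoint} applies.
\item If $|\sigma|=2$, then $\hat\tau=\tau$ because $n\ge2$. This is a single vertex, whose type differs from that of $v$.
\end{itemize}
Hence the normal derivative of $P_A$ is a nonzero multiple of $t_v$.

Finally let $\sigma$ and $\sigma'$ be inequivalent. If some refinement of $\sigma$ contains no translate of $\sigma'$, the corresponding series has no zero on $U_\sigma$ and vanishes on $U_{\sigma'}$. So we may assume that every refinement of $\sigma$ contains a translate of $\sigma'$, and conversely. We derive a contradiction.

Suppose that $\sigma$ and $\sigma'$ have a type in common. The translates of $\sigma'$ in question all contain the vertex of $\sigma$ of that type, so they coincide by \eqref{disjoint}. This translate lies in every refinement of $\sigma$, hence in $\sigma$. By symmetry $|\sigma|=|\sigma'|$. So $\sigma$ and $\sigma'$ are equivalent, a contradiction.

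Suppose that they have no type in common. Then these translates consist of added vertices, of which there are at most $|\sigma|$. By symmetry $|\sigma|=|\sigma'|$. So every block of $\sigma$ has dimension $2$, and the added vertices of any refinement form a translate of $\sigma'$. There are at least two blocks, since $n\ge2$. Changing the line in just one block gives two distinct translates of $\sigma'$ with a common vertex, contradicting \eqref{disjoint}.

This completes the proof of Theorem \ref{bican}. \qed

\section{Remarks on the hypotheses}

Both theorems use $n\ge2$. In Theorem \ref{bican} this assumption cannot be dropped: for $q=3$, a lattice acting simply transitively on the vertices of the tree uniformizes a curve of genus $2$.

Theorem \ref{can} needs some restriction on $q$ or $\Gamma$, since Mumford's plane has $p_g=0$. We do not claim that the bound $q\ge9$, or the conditions on $\Gamma$, are optimal.

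For $q=m=2$ there is an obstruction on the closed fibre. Suppose that an element of $\Gamma$ maps a chamber to an adjacent chamber. Then two of the three boundary points of a one-dimensional closed stratum are identified in $X_0$. The image is a singular integral curve on which $\omega^{\otimes2}$ has degree $2$, so $\omega^{\otimes 2}$ is not very ample on $\cX$. This does not decide whether $2K_X$ is very ample on the generic fibre, and our method leaves that question open.

\end{document}
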